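# A short proof of exponential mixing for the Teichmüller flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Avila and Gouëzel that the Teichmüller flow is exponentially mixing for every ergodic $\mathrm{SL}(2,\mathbb R)$-invariant probability measure. The spectral gap comes from a compactness argument. Almost invariant functions of mean zero must either oscillate rapidly or escape to infinity. Oscillation produces an invariant measure on directions of covectors, and escape produces an invariant measure on the projective line. Neither measure can exist.

## 1. Introduction

Let $G=\mathrm{SL}(2,\mathbb R)$, let $a_t=\mathrm{diag}(e^t,e^{-t})$, and let $r_\theta$ be the rotation by $\theta$. Let $\mu$ be an ergodic $G$-invariant probability measure on the moduli space of area-one abelian or quadratic differentials on a surface of finite type. Quadratic differentials may have simple poles at the punctures. The Teichmüller flow is the action of $a_t$. For $0<\alpha<1$ put
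$$
\mathrm{Cor}_t(f,h)=\int f\cdot (h\circ a_t)\,d\mu-\int f\,d\mu\int h\,d\mu,
\qquad
\|f\|_{(\alpha)}=\|f\|_2+\sup_{\theta\ne0}\frac{\|f\circ r_\theta-f\|_2}{|\theta|^\alpha}.
$$
Call a sequence $f_n\in L^2(\mu)$ *almost invariant* if $\|f_n\|_2=1$ and $\|f_n\circ g-f_n\|_2\to0$ for every $g\in G$. Let $L^2_0(\mu)$ be the space of functions of mean zero, and let $\mathrm{sys}(x)$ be the length of a shortest saddle connection of $x$.

**Theorem.**

(a) *(Spectral gap.) There is no almost invariant sequence in $L_0^2(\mu)$.*

(b) *(Exponential mixing.) There is $\delta>0$ such that for all $0<\alpha<1$, all $t\ge0$ and all $f,h\in L^2(\mu)$,*
$$|\mathrm{Cor}_t(f,h)|\le C_{\mu,\alpha}\, e^{-\alpha\delta t}\,\|f\|_{(\alpha)}\|h\|_{(\alpha)}.$$

(c) *Let $k\ge0$, $0<\alpha<1$ and $1/p+1/q<1$. Suppose that $\|f\|_p\le1$, that $\|h\|_q\le1$, and that both $u=f$ and $u=h$ satisfy*
$$|u|\le \mathrm{sys}^{-k},\qquad |u\circ r_\theta-u|\le|\theta|^\alpha\,\mathrm{sys}^{-k}\quad\text{for all }\theta.$$
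*Then $|\mathrm{Cor}_t(f,h)|\le Ce^{-\delta' t}$ for $t\ge 0$, where $C,\delta'>0$ depend only on $\mu,k,\alpha,p,q$.*

Part (b) covers all square-integrable Hölder functions, for any metric in which rotation orbits have bounded speed. The Finsler metric of [AGY] is one such metric. This gives the main theorem of [Ha]. Part (c) covers the weighted Hölder classes $\mathcal D_{k,\alpha}\cap L^p$ of [AGY].

### Previous proofs

For Masur–Veech measures, the theorem is due to Avila, Gouëzel and Yoccoz [AGY] in the abelian case and to Avila and Resende [AR] in the quadratic case. They use Rauzy-type induction, exponential recurrence estimates and Dolgopyat's method.

For general $\mu$ I know of two proofs. Both start from the theorem of Eskin and Mirzakhani [EM] that $\mu$ is affine.

* Avila and Gouëzel [AG] build an anisotropic Banach space from a Finsler metric and the Eskin–Masur recurrence function. They bound the essential spectral radius of a resolvent on this space. They then return to $L^2$ by meromorphic continuation and the representation theory of $G$.
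* Hamenstädt [Ha] codes the flow by train tracks, controls the return time by thermodynamic formalism, and applies the Dolgopyat-type theorem of [AGY].

### What is new

The theorem is known, and the contribution is the proof of (a) in Sections 3–5. It uses no coding, transfer operator, anisotropic space, recurrence estimate or Dolgopyat estimate. It does not use stable manifolds or Lyapunov exponents either.

Beyond standard facts on surfaces and Fourier transforms, we quote two results. One is the Eskin–Mirzakhani theorem, which both earlier proofs need. The other is the classical decay of matrix coefficients for representations of $G$ with a spectral gap, used only to pass from (a) to (b) and (c).

The proof gives no value for $\delta$. We also do not reprove the finer result of [AG] that the foliated Laplacian has no essential spectrum below $1/4$.

Several ideas are borrowed. Turning almost invariant vectors into an invariant measure on a projective space of frequencies is the standard proof of relative property (T); see [Bu, Be]. DeWitt and Dolgopyat [DD] derive essential spectral gaps on closed manifolds from the action on covectors. Lemma 2 is due to Tartar [Ta] and Gérard [Gé]. Inequality (1) is a qualitative form of Forni's estimate for the Hodge norm [Fo]. We include proofs of these last two.

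## 2. Setting

Let $\mathcal H$ be a stratum of translation surfaces $x=(S,\Sigma,\omega)$ of arbitrary area, where $\Sigma$ is a nonempty finite set containing the zeros of $\omega$. We equip each surface with a *level structure*, meaning a numbering of $\Sigma$ and a basis of $H_1(S;\mathbb Z/3)$. No nontrivial conformal automorphism of $(S,\Sigma)$ fixes a level structure, so $\mathcal H$ is a manifold. Let $\mathcal H_1$ be its area-one locus.

**It suffices to prove (a) for measures on $\mathcal H_1$.** By ergodicity, $\mu$ is carried by one stratum $Q$. There is a finite-to-one equivariant Borel map from an invariant subset of some $\mathcal H_1$ onto a set of full measure in $Q$:

* If $Q$ consists of abelian differentials or of their squares, forget the level structure, and square if necessary.
* Otherwise take orientation double covers, rescaled to area one, with the preimages of zeros and punctures marked. The deck involution is determined by the permutation of $\Sigma$ and the matrix mod $3$ that it induces. So the set of covers with a given permutation and matrix maps to $Q$. Finitely many such invariant images cover $Q$, and one of them has full measure.

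Lift $\mu$ using normalized counting measure on the fibres, and take a typical ergodic component $\mu'$. It projects onto $\mu$, so $L^2_0(\mu)$ embeds equivariantly in $L^2_0(\mu')$. This proves the reduction. Until the end of Section 5, $\mu$ is a measure on $\mathcal H_1$.

The *period coordinates* of $x$ are $(x_1,x_2)=([\operatorname{Re}\omega],[\operatorname{Im}\omega])\in H^1(S,\Sigma;\mathbb R)^2$. A change of coordinates acts on both factors by the same linear map, induced by a homeomorphism of $S$ fixing $\Sigma$ pointwise. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ acts by $(x_1,x_2)\mapsto(ax_1+bx_2,\,cx_1+dx_2)$.

**Theorem EM** (Eskin–Mirzakhani [EM, Definition 1.1 and Theorem 1.4]). *There are a manifold $M$ with an action of $\mathbb R_{>0}\times G$ and a proper equivariant immersion $M\to\mathcal H$ with the following properties.*

1. *Period coordinates identify a neighbourhood of each point of $M$ with an open subset of $V\times V$, for a linear subspace $V\subset H^1(S,\Sigma;\mathbb R)$.*
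2. *Up to null sets, the immersion identifies $\mu$ with an invariant measure on the area-one locus $M_1$. On $M=\mathbb R_{>0}\times M_1$, the measure $\nu=s^{\dim M-1}ds\otimes\mu$ is a Lebesgue measure in each of these charts.*

Here $M$ is the cone over the support of $\mu$, with crossing sheets separated. The paper [EM] works on such finite covers of strata and allows marked points. Its hypothesis is ergodicity under the upper triangular group, which follows from $G$-ergodicity by Mautner's lemma.

**Theorem R** (see [Ra], [CHH] and [KM, §2.4]). *Let $\rho$ be a unitary representation of $G$ without almost invariant vectors. There are $C,\kappa>0$ such that*
$$|\langle\rho(a_t)v,w\rangle|\le Ce^{-\kappa|t|}\|v\|\|w\|$$
*for all $t$ and all eigenvectors $v,w$ of the rotation group.*

## 3. There is no invariant measure on covectors

Let $P\to M$ be the bundle of nonzero covectors modulo positive scalars. In a chart, a point of $P$ is $z=(x,[\xi])$ with $\xi=(\xi_1,\xi_2)\in V^*\times V^*$. An element of $G$ acts on the pair $\xi$ by its inverse transpose. Thus $a_t$ sends $\xi$ to $(e^{-t}\xi_1,e^t\xi_2)$, and $r_\theta$ rotates the pair. The equation
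$$\xi(x):=\xi_1(x_1)+\xi_2(x_2)=0$$
defines a closed invariant subset $P_0\subset P$.

**Lemma 1.** *Every finite $G$-invariant measure $m$ on $P_0$ is zero.*

*Proof.* We show that invariance under $a_t$ confines $m$ to a set that meets each rotation orbit in finitely many points.

*Step 1: the Hodge norm.* For $c\in H^1(S;\mathbb R)$, let $\|c\|_x$ be the least $L^2$ norm on $x$ of a closed $L^2$ one-form representing $c$. The minimum is attained by the harmonic form. This norm comes from an inner product $\langle\cdot,\cdot\rangle_x$ and is unchanged when $x$ is rotated.

Write the harmonic form as $u_1\operatorname{Re}\omega+u_2\operatorname{Im}\omega$. Using the same form as a competitor on $a_tx$ gives, for $t>0$,
$$
\|c\|_{a_tx}^2\le\int_S\big(e^{-2t}u_1^2+e^{2t}u_2^2\big)\,d\mathrm{area}\le e^{2t}\|c\|_x^2. \tag{1}
$$
If equality holds throughout, then $u_1=0$. Since $(u_1-iu_2)\omega$ is holomorphic, $u_2$ is then a real-valued meromorphic function, hence constant. So $c\in\mathbb R\,\pi(x_2)$, where $\pi:H^1(S,\Sigma;\mathbb R)\to H^1(S;\mathbb R)$ is the natural map.

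Now let $\eta\neq0$ be a linear form on $\pi(V)$, and write $\eta=\langle\cdot,c\rangle_x$ with $c\in\pi(V)$. Its dual norms satisfy $\|\eta\|_x=\|c\|_x$ and $\|\eta\|_{a_tx}\ge\|c\|_x^2/\|c\|_{a_tx}$. So (1) and its analogue for $a_{-t}$ give, for $t>0$,
$$
\begin{aligned}
e^t\|\eta\|_{a_tx}&\ge\|\eta\|_x,&&\text{with equality only if }\eta\in\mathbb R\langle\cdot,\pi x_2\rangle_x,\\
e^t\|\eta\|_{a_{-t}x}&\ge\|\eta\|_x,&&\text{with equality only if }\eta\in\mathbb R\langle\cdot,\pi x_1\rangle_x.
\end{aligned}\tag{2}
$$

*Step 2: a monotone function.* Define the sizes $|\xi_1|_x$ and $|\xi_2|_x$ according to two cases.

* *Absolute case:* both $\xi_i$ vanish on $V\cap\ker\pi$. They are then linear forms on $\pi(V)$, and $|\xi_i|_x$ is the dual Hodge norm.
* *Relative case:* otherwise, $|\xi_i|_x$ is the norm of the restriction of $\xi_i$ to $V\cap\ker\pi$. Here $\ker\pi=\mathbb R^\Sigma/\mathbb R$ has its standard Euclidean norm, which depends neither on $x$ nor on the chart.

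Each case is $G$-invariant, and the two sizes are never both zero. Along an orbit of the flow they equal
$$N_1(t)=e^{-t}|\xi_1|_{a_tx},\qquad N_2(t)=e^{t}|\xi_2|_{a_tx}.$$
The function $N_1$ is nonincreasing and $N_2$ is nondecreasing. This is clear in the relative case. In the absolute case it follows from (2), applied at each point of the orbit. Hence the bounded Borel function
$$\Phi(z)=\frac{|\xi_2|_x}{|\xi_1|_x+|\xi_2|_x}$$
is nondecreasing along the flow. Since $\int(\Phi\circ a_1-\Phi\circ a_{-1})\,dm=0$, the measure $m$ is carried by
$$B=\{z\in P_0:\Phi(a_1z)=\Phi(a_{-1}z)\}.$$

Suppose $z\in B$ and both sizes are nonzero. Then $N_1$ and $N_2$ are constant on $[-1,1]$, which is impossible in the relative case. In the absolute case, (2) gives $\xi_i=s_i\langle\cdot,\pi x_i\rangle_x$ with $s_i\ne0$. We have $\langle\pi x_i,\pi x_j\rangle_x=\mathrm{area}(x)\,\delta_{ij}$, so $\xi(x)=0$ forces $s_2=-s_1$. Therefore every $z\in B$ satisfies one of the conditions
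$$
|\xi_1|_x=0,\qquad |\xi_2|_x=0,\qquad \big(\xi_i(x_j)\big)_{i,j}\text{ is a nonzero multiple of }\mathrm{diag}(1,-1). \tag{3}
$$

*Step 3: rotations.* Fix any $z\in P_0$. The rotation $r_\theta$ rotates the pair $(\xi_1,\xi_2)$, leaves the norms used above unchanged, and conjugates the matrix $(\xi_i(x_j))$ by $r_\theta$. So $r_\theta z$ satisfies each of the first two conditions in (3) for at most two $\theta\in[0,2\pi)$, and the third for at most four. By rotation invariance and Fubini's theorem,
$$m(P_0)=m(B)=\int\frac1{2\pi}\int_0^{2\pi}1_B(r_\theta z)\,d\theta\,dm(z)=0.\qquad\square$$

## 4. Almost invariant functions leave every compact set

Let $\mathbb S$ be the sphere of rays in $(\mathbb R^d)^*$. We regard $\psi\in C(\mathbb S)$ as a function of $\xi\ne0$ that is constant on rays. Let $T_\psi$ be the Fourier multiplier on $L^2(\mathbb R^d)$ given by $\widehat{T_\psi F}=\psi\widehat F$.

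**Lemma 2** (Tartar, Gérard). *Let $U\subset\mathbb R^d$ be bounded and open, and let $F_n\to0$ weakly in $L^2(U)$. After passing to a subsequence, there is a unique finite measure $m$ on $U\times\mathbb S$, called the defect measure, such that*
$$
\int\varphi(x)\overline{\chi(x)}\,\psi(\xi)\,dm=\lim_n\big\langle T_\psi(\varphi F_n),\chi F_n\big\rangle \tag{4}
$$
*for all $\varphi,\chi\in C_c^\infty(U)$ and $\psi\in C(\mathbb S)$. If $\sum_jx_j\partial_jF_n=0$ on $U$ for every $n$, in the sense of distributions, then $m$ is carried by $\{\xi(x)=0\}$.*

*Proof.* Extend $F_n$ by zero. The transforms $\widehat F_n$ are uniformly bounded and tend to zero pointwise. Hence
$$\widehat F_n\to0\quad\text{in }L^2\text{ of every ball.} \tag{5}$$
The same holds for $\varphi F_n$ in place of $F_n$. Writing $\varphi$ as a Fourier integral gives
$$
\|T_\psi(\varphi F_n)-\varphi\,T_\psi F_n\|_2\le\int|\widehat\varphi(\eta)|\;\big\|\big(\psi(\cdot+\eta)-\psi\big)\widehat F_n\big\|_2\,d\eta .
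$$
For fixed $\eta$, the difference $\psi(\xi+\eta)-\psi(\xi)$ tends to zero as $\xi\to\infty$. By (5) and dominated convergence, the right side tends to zero.

By a diagonal argument we may assume that $L(\varphi,\psi)=\lim_n\langle\varphi\,T_\psi F_n,F_n\rangle$ exists for all $\varphi\in C_0(U)$ and $\psi\in C(\mathbb S)$. This is a bounded bilinear form. By the estimate above, the right side of (4) equals $L(\varphi\overline\chi,\psi)$. Taking $\chi=\varphi$ and using density shows that $L$ is nonnegative on pairs of nonnegative functions. Such a form extends, by partitions of unity, to a positive functional on $C_0(U\times\mathbb S)$. The Riesz theorem gives $m$. It is unique because the test functions in (4) span a dense subspace.

Finally, suppose $\sum_jx_j\partial_jF_n=0$. Then $\sum_j\partial_j(x_j\varphi F_n)=F_n\sum_j\partial_j(x_j\varphi)$ is bounded in $L^2$. So the function
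$$\sum_j\frac{\xi_j}{|\xi|}\,\widehat{x_j\varphi F_n}(\xi)$$
has $L^2$ norm $O(1/R)$ on $\{|\xi|>R\}$, uniformly in $n$. By (5) it therefore tends to zero in $L^2$. Expanding its squared norm and using (4) gives $\int|\varphi(x)|^2\,\xi(x)^2|\xi|^{-2}\,dm=0$. $\square$

**Proposition 3.** *If $f_n\in L^2_0(\mu)$ is almost invariant, then $\int_K|f_n|^2d\mu\to0$ for every compact $K\subset\mathcal H_1$.*

*Proof.* It suffices to show that every subsequence has a further subsequence with this property. Every weak limit point of $f_n$ is $G$-invariant and has mean zero. By ergodicity, $f_n\to0$ weakly.

Let $\Omega=\{x\in M:1<\mathrm{area}(x)<2\}$, an invariant open set of finite $\nu$-measure. Define $F_n$ on $\Omega$ by $F_n(sx)=f_n(x)$ for $x\in M_1$ and $1<s^2<2$. In $L^2(\Omega,\nu)$ we have $F_n\to0$ weakly, and $F_n\circ g^{-1}-F_n\to0$ in norm for each $g\in G$.

Apply Lemma 2 in countably many bounded charts covering $\Omega$, along a diagonal subsequence. Formula (4) is natural under linear changes of variables that respect the chosen Lebesgue measures. By Theorem EM, the changes of charts are of this kind. So the local defect measures agree on overlaps and define a measure $m$ on the part of $P$ over $\Omega$. It has three properties.

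* Taking $\psi=1$ in (4) shows that the projection of $m$ to $\Omega$ is the limit of $|F_n|^2\nu$ against compactly supported continuous functions. In particular, $m$ is finite.
* The $F_n$ are constant along rays, so $m$ is carried by $P_0$.
* Each $g\in G$ also acts in charts by linear maps preserving $\nu$. So $g_*m$ is the defect measure of $F_n\circ g^{-1}$. A perturbation tending to zero in $L^2$ does not change (4), and hence $g_*m=m$.

Lemma 1 gives $m=0$. By the first property, $f_n\to0$ in $L^2$ on every compact subset of $M_1$. The proposition follows because $M_1\to\mathcal H_1$ is proper. $\square$

## 5. Almost invariant measures cannot leave every compact set

In this section, the norm of a measure is its total variation. A *curve* is an isotopy class of essential, nonperipheral simple closed curves in $S\setminus\Sigma$. Let $\ell_x(\gamma)$ be the length of a curve $\gamma$ in the complete hyperbolic metric on $S\setminus\Sigma$ conformal to $x$. We use four standard facts; see [Hu] for the first three and [DLR, §2.4] for the last.

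1. *Collar lemma.* Curves of length less than $1$ are pairwise disjoint. So there are at most $N$ of them, where $N$ depends only on the topology.
2. *Wolpert's inequality.* The natural map $x\to gx$ is $\|g\|^2$-quasiconformal, so $|\log\ell_{gx}(\gamma)-\log\ell_x(\gamma)|\le2\log\|g\|$.
3. *Mumford compactness.* For $\varepsilon>0$, the set of $x\in\mathcal H_1$ with $\ell_x(\gamma)\ge\varepsilon$ for all $\gamma$ is compact. Indeed, the punctured Riemann surfaces range over a compact set, and a limit of the area-one differentials still has the prescribed zeros at $\Sigma$.
4. *Flat geodesics.* Pull $\gamma$ tight in the flat metric without letting it cross $\Sigma$. The result is either a cylinder of parallel closed geodesics or a unique finite chain of saddle connections. Such a chain is characterized by having angles at least $\pi$, measured in the completed universal cover of $S\setminus\Sigma$.

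Let $D_x(\gamma)\subset\mathbb{RP}^1$ be the finite nonempty set of directions that occur in fact 4. Linear maps preserve straight segments and the angle condition, so
$$D_{gx}(\gamma)=g\,D_x(\gamma). \tag{6}$$

**Proposition 4.** *Let $\mu_n$ be probability measures on $\mathcal H_1$ with $\|g_*\mu_n-\mu_n\|\to0$ for every $g\in G$. Then $\mu_n(K)\not\to0$ for some compact $K\subset\mathcal H_1$.*

*Proof.* Let $\sigma_{x,\gamma}$ be the uniform probability measure on $D_x(\gamma)$. Put
$$
w_x(\gamma)=\max\{0,-\log\ell_x(\gamma)\},\qquad W(x)=\sum_\gamma w_x(\gamma),\qquad \beta_x=\sum_\gamma w_x(\gamma)\,\sigma_{x,\gamma}.
$$
Each sum has at most $N$ nonzero terms. Thus $\beta_x$ is a measure on $\mathbb{RP}^1$ of mass $W(x)$. It is Borel in $x$ and does not depend on a marking. Facts 1 and 2, together with (6), give
$$
|W(gx)-W(x)|\le\|\beta_{gx}-g_*\beta_x\|\le\sum_\gamma|w_{gx}(\gamma)-w_x(\gamma)|\le4N\log\|g\|.
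$$
Hence the measures $b_x=\beta_x/(1+W(x))$, which have mass less than $1$, satisfy
$$\|b_{gx}-g_*b_x\|\le\frac{8N\log\|g\|}{1+W(x)}. \tag{7}$$

Suppose that $\mu_n(K)\to0$ for every compact $K$. By fact 3, the sets $\{W\le R\}$ are relatively compact. So
$$\varepsilon_n:=\int\frac{d\mu_n}{1+W}\longrightarrow0 .$$
The measure $\lambda_n=\int b_x\,d\mu_n(x)$ on $\mathbb{RP}^1$ has mass $1-\varepsilon_n$. Comparing both $g_*\lambda_n$ and $\lambda_n$ with $\int b_{gx}\,d\mu_n(x)$, and using (7), we get
$$\|g_*\lambda_n-\lambda_n\|\le8N\varepsilon_n\log\|g\|+\|g_*\mu_n-\mu_n\|\longrightarrow0 .$$
Any weak limit point of $\lambda_n$ is therefore a $G$-invariant probability measure on $\mathbb{RP}^1$. There is no such measure: invariance under $a_t$ confines it to the two coordinate directions, while invariance under rotations forbids atoms. $\square$

**Proof of (a).** Suppose $f_n\in L^2_0(\mu)$ is almost invariant, and put $\mu_n=|f_n|^2\mu$. By the Cauchy–Schwarz inequality,
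$$\|g_*\mu_n-\mu_n\|\le2\|f_n\circ g^{-1}-f_n\|_2\to0 .$$
Propositions 3 and 4 now contradict each other. $\square$

## 6. From the spectral gap to mixing

We return to the original measure $\mu$. By (a), Theorem R applies to $L^2_0(\mu)$, with some exponent $\kappa>0$. The remaining deductions are routine; compare [Ra].

**Proof of (b).** We may assume that $f$ and $h$ have mean zero. Let $f=\sum_{j\in\mathbb Z}f^{(j)}$ be the orthogonal decomposition into eigenvectors of the rotation group. The Fejér mean
$$f_J=\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)f^{(j)}$$
is the average of $f\circ r_\theta$ against the Fejér kernel. This kernel is $O(\min\{J,\,J^{-1}\theta^{-2}\})$ on $[-\pi,\pi]$, so
$$\|f-f_J\|_2\le C_\alpha J^{-\alpha}\|f\|_{(\alpha)}.$$
Also $\sum_{|j|<J}\|f^{(j)}\|_2\le\sqrt{2J}\,\|f\|_2$. The same bounds hold for $h$. Applying Theorem R to each pair of components of $f_J$ and $h_J$ gives
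$$|\mathrm{Cor}_t(f,h)|\le C\big(Je^{-\kappa t}+J^{-\alpha}\big)\|f\|_{(\alpha)}\|h\|_{(\alpha)}.$$
Take $J=\lceil e^{\kappa t/2}\rceil$. This proves (b) with $\delta=\kappa/2$. $\square$

**Proof of (c).** Choose $\varepsilon_0>0$ so that $A=\{\mathrm{sys}\ge\varepsilon_0\}$ has positive measure. For $t\ge0$, the set $a_tA$ is disjoint from $A'=\{\mathrm{sys}<\varepsilon_0e^{-t}\}$. Both $A$ and $A'$ are rotation invariant, so Theorem R gives
$$\mu(A)\mu(A')=|\mathrm{Cor}_t(1_A,1_{A'})|\le Ce^{-\kappa t}.$$
Thus $\mu\{\mathrm{sys}<\varepsilon\}=O(\varepsilon^\kappa)$.

Now multiply $f$ and $h$ by the indicator of the rotation-invariant set $\{\mathrm{sys}\ge\varepsilon\}$. The resulting functions have $\|\cdot\|_{(\alpha)}\le2\varepsilon^{-k}$. By Hölder's inequality, the truncation changes $\mathrm{Cor}_t(f,h)$ by at most $4\mu\{\mathrm{sys}<\varepsilon\}^{1-1/p-1/q}$. So (b) gives
$$|\mathrm{Cor}_t(f,h)|\le C\big(\varepsilon^{\kappa(1-1/p-1/q)}+\varepsilon^{-2k}e^{-\alpha\delta t}\big).$$
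Take $\varepsilon=e^{-\alpha\delta t/(2k+1)}$. $\square$

## References

[AG] A. Avila, S. Gouëzel, *Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichmüller flow*, Ann. of Math. 178 (2013), 385–442.

[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006), 143–211.

[AR] A. Avila, M. J. Resende, *Exponential mixing for the Teichmüller flow in the space of quadratic differentials*, Comment. Math. Helv. 87 (2012), 589–638.

[Be] B. Bekka, *Spectral rigidity of group actions on homogeneous spaces*, arXiv:1602.02892.

[Bu] M. Burger, *Kazhdan constants for* $\mathrm{SL}(3,\mathbb Z)$, J. Reine Angew. Math. 413 (1991), 36–67.

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988), 97–110.

[DD] J. DeWitt, D. Dolgopyat, *Conservative coexpanding on average diffeomorphisms*, arXiv:2503.06855.

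[DLR] M. Duchin, C. Leininger, K. Rafi, *Length spectra and degeneration of flat metrics*, Invent. Math. 182 (2010), 231–277.

[EM] A. Eskin, M. Mirzakhani, *Invariant and stationary measures for the* $\mathrm{SL}(2,\mathbb R)$ *action on moduli space*, Publ. Math. IHÉS 127 (2018), 95–324.

[Fo] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002), 1–103.

[Gé] P. Gérard, *Microlocal defect measures*, Comm. Partial Differential Equations 16 (1991), 1761–1794.

[Ha] U. Hamenstädt, *Exponential mixing of the Teichmüller flow on affine invariant manifolds*, arXiv:2508.14867.

[Hu] J. H. Hubbard, *Teichmüller Theory and Applications to Geometry, Topology, and Dynamics*, Vol. 1, Matrix Editions, 2006.

[KM] D. Kleinbock, G. Margulis, *Bounded orbits of nonquasiunipotent flows on homogeneous spaces*, Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141–172.

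[Ra] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987), 267–288.

[Ta] L. Tartar, *H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193–230.
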